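\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\rad}{\mathfrak{r}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\title{Special quadratic birational transformations into complete intersections with higher-dimensional base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staglian\`o constructed special birational transformations of types $(2,2),\ldots,(2,5)$ from $\PP^8$ into factorial complete intersections of quadrics. Their base loci are threefolds. We show that transformations of type $(2,d)$, $d\geq3$, into complete intersections do not stop at that dimension. There is one of type $(2,3)$ from $\PP^{14}$ into an intersection of five quadrics, whose base locus is a sixfold. There are two of type $(2,5)$ from $\PP^{12}$, into an intersection of two quadrics and into a cubic hypersurface, whose base loci are fivefolds. For type $(2,2)$ we obtain the complete classification in every dimension and codimension. No computer calculation is used.
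\end{abstract}

\section{Introduction}

We work over $\CC$. Let $Z\subseteq\PP^N$ be a nondegenerate, linearly normal, (locally) factorial variety. A birational map $\varphi:\PP^n\dashrightarrow Z$ is \emph{special} when its base scheme $\B$ is smooth and irreducible, and $\Sing Z$ is a proper subset of the base locus of $\varphi^{-1}$. It has \emph{type} $(2,d)$ when $\varphi$ is given by quadrics and $\varphi^{-1}$ by a subsystem of $|\O_Z(d)|$ without fixed components. We are concerned with the case in which $Z$ is a complete intersection.

For $Z=\PP^n$, the transformations with $\dim\B\leq2$ were classified by \citet{CK}, and those of type $(2,2)$ by \citet{ESB}, who found that $\B$ is then a Severi variety. The second result was extended to smooth quadrics by \citet{St12} and to $LQEL$-manifolds by \citet{AS}. \citet{Li} treated smooth hypersurfaces, and also smooth complete intersections when the base scheme of $\varphi^{-1}$ is smooth. For arbitrary $d$, the possibilities with $\dim\B=3$ were listed by \citet{St13}. The main theorem of \citet{St16} made that list effective for complete intersections: for $j=0,1,2,3$, it gives a special transformation of type $(2,2+j)$ from $\PP^8$ into a factorial complete intersection of $3-j$ quadrics, with a threefold scroll as base locus. See \citet[Section~5]{St20} for the resulting classification.

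To our knowledge, no special transformation of type $(2,d)$ into a complete intersection has been exhibited with $d\geq3$ and $\dim\B\geq4$. Our first result, Theorem~\ref{thm:examples}, provides three:
\begin{enumerate}[(I)]
\item one of type $(2,5)$ into an intersection of two quadrics, with $\dim\B=5$;
\item one of type $(2,5)$ into a cubic hypersurface, with $\dim\B=5$;
\item one of type $(2,3)$ into an intersection of five quadrics, with $\dim\B=6$.
\end{enumerate}
Our second result, Theorem~\ref{thm:class}, settles the case $d=2$, a problem raised in \citet[Subsection~4.3]{St16}. Every special transformation of type $(2,2)$ into a factorial complete intersection is the restriction of one of seven Cremona transformations to a linear subspace, and we determine exactly which codimensions occur. We do not obtain a classification for $d\geq3$.

For the examples, we start from a quadratic map with linear fibres and singular base locus, and restrict it to a linear subspace that misses the singularities. Restriction of maps with linear fibres is a classical device \citep[see][]{ESB,HKS}. What is needed here is to find suitable singular base loci and to determine the images. For (II) we use a compactification of $M_{1,7}$ due to \citet{Smyth}, whose equations were found by \citet{LP} and put in symmetric form by \citet{Stevens}. For (III) we use the projective spectrum of the Cox ring of a quartic del Pezzo surface. The fact that this sevenfold has one apparent double point underlies the work of \citet{TZ} on universal torsors, and its description by translates of the spinor variety goes back to \citet{SS} and \citet{SV}.

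For the classification, we adjoin the equations of $Z$ to the forms defining $\varphi^{-1}$. \citet{St16} observed in two examples that this yields a Cremona transformation. We prove that it always does, and then apply the correspondence of \citet{PR} with Jordan algebras.

\section{Some criteria for quadratic maps with linear fibres}\label{sec:criteria}

Suppose that $\varphi:\PP^n\dashrightarrow Z$ is given by quadrics and has a smooth irreducible base scheme $\B$ of dimension $r$. We denote by $\pi:P\to\PP^n$ the blow-up of $\B$, by $E$ its exceptional divisor, and by $\pi':P\to Z$ the induced morphism. The pull-backs $H$ and $H'=2H-E$ of the two hyperplane classes form a basis of $\Pic P$, and
\begin{equation}\label{eq:K}
-K_P=(2r+3-n)H+(n-r-1)H'.
\end{equation}
If $\pi'$ is birational, it contracts at most one prime divisor, because $\Pic P$ has rank two.

\subsection{Restricting to a general linear subspace}

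Let $\psi:\PP^M\dashrightarrow\PP^N$ be given by linearly independent quadrics. Let $Y$ be its base scheme, $Z$ the closure of its image, and $n=\dim Z$. We say that $\psi$ has \emph{linear fibres} if the closure $\Pi_p$ of the fibre through a general point $p$ is a linear space. When $n<M$, the scheme $Y\cap\Pi_p$ is then a quadric hypersurface of $\Pi_p$.

\begin{prop}\label{prop:restrict}
Assume that $\psi$ has linear fibres, that $Y$ is irreducible of codimension $r+2\geq3$, and that $\Sec Y=\PP^M$. Then $n=2r+2$. If moreover $\dim\Sing Y<M-n$, the restriction $\varphi$ of $\psi$ to a general $\PP^n\subset\PP^M$ has the following properties.
\begin{enumerate}[(i)]
\item It is birational onto $Z$, and $\B$ is smooth and irreducible of dimension $r$.
\item A general secant line of $\B$ is the closure of a fibre of $\varphi$. The strict transform $E'$ of $\Sec\B$ is a divisor, and $\pi'(E')$ has codimension two in $Z$.
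\item There is an integer $d\geq1$ such that $E'\sim dH'-H$ and $K_P\sim-(r+1+d)H'+E'$.
\item If $Z$ is normal and linearly normal, then $Z$ is factorial, $\omega_Z=\O_Z(-r-1-d)$, and $\varphi$ is special of type $(2,d)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every secant line of $Y$ through a general $p$ is contracted by $\psi$, so it lies in $\Pi_p$. Since such a line exists, the quadric $Y\cap\Pi_p$ is reduced, and the secant lines through $p$ form a family of dimension $M-n-1$. Hence $2\dim Y+1=M+(M-n-1)$, that is, $n=2r+2$.

A general $\PP^n$ meets a general fibre in one point and misses $\Sing Y$. So (i) follows from Bertini's theorem.

The variety of triples $(y_1,y_2,\PP^n)$, with $y_1\neq y_2$ in $Y\cap\PP^n$, is irreducible. Hence a general secant line $\ell$ of $\B$ is a general secant line of $Y$, and $\PP^n$ is general among the subspaces containing $\ell$. Thus $\ell$ passes through a general point $p\in\PP^M$, the variety $Z$ is smooth at $\psi(p)$, and $\Pi_p\cap\PP^n=\ell$. As the secant lines of $\B$ depend on $2r=n-2$ parameters, (ii) follows.

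Over the smooth locus of $Z$ we have $K_P=\pi'^*K_Z+\alpha E'$ for some integer $\alpha\geq1$. The strict transform of $\ell$ satisfies $H\cdot\ell=1$ and $H'\cdot\ell=0$, so \eqref{eq:K} gives $-1=\alpha\,E'\cdot\ell$. Therefore $E'\cdot\ell=-1$, and $E'+H$ is a positive multiple of $H'$. Together with \eqref{eq:K}, this proves (iii).

If $Z$ is normal, then $\Cl Z=\Pic P/\langle E'\rangle$ is generated by $\O_Z(1)$, so $Z$ is factorial. By (iii), $\omega_Z$ is as stated, and $\varphi^{-1}$ is given by a subsystem of $|\O_Z(d)|$ with base locus $\pi'(E')$. The variety $Z$ is smooth outside this locus, and we have seen that it is smooth at its general point.
\end{proof}

\subsection{Checking that the secant lines fill the space}

\begin{lem}\label{lem:fill}
Assume that $\psi$ has linear fibres and $n<M$, that $Y$ is a variety with finitely many singular points, and that the quadrics defining $\psi$ have no common singular point. Then $\Sec Y=\PP^M$.
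\end{lem}

\begin{proof}
Let $p$ be general. If $Y\cap\Pi_p$ is reduced, then $p$ lies on a secant line. Otherwise $p$ lies in the embedded Zariski tangent space $T_yY$ at any $y\in Y\cap\Pi_p$. The spaces $T_yY$ with $y\in\Sing Y$ are finitely many proper subspaces, so they miss $p$. Hence $y$ is a smooth point, and $p\in T_yY\subseteq\Sec Y$.
\end{proof}

\subsection{Bounding the degree of the inverse}

\begin{lem}\label{lem:five}
Under the hypotheses of Proposition~\ref{prop:restrict}, if $r=5$ and $-K_\B=2H$, then $d\geq5$.
\end{lem}

\begin{proof}
Let $x\in\B$ be general and put $\Lambda=\pi^{-1}(x)\simeq\PP^6$. Projection from $T_x\B$ sends $y\in\B$ to the point where the strict transform of the line $\overline{xy}$ meets $\Lambda$. By Proposition~\ref{prop:restrict}(ii), it maps $\B$ birationally onto a hypersurface $W\subseteq E'\cap\Lambda$. By (iii), $\deg W\leq d$.

Let $L_x\subset\PP^4$ be the scheme of lines of $\B$ through $x$. These lines are free and have anticanonical degree two, so $L_x$ is finite and reduced (possibly empty). Since $\B$ is cut out by quadrics, the scheme $\B\cap T_x\B$ is the cone over $L_x$, and $L_x$ is the base scheme of the second fundamental form.

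Blow up $x$, with exceptional divisor $e$. The projection is now given by a subsystem of $|H-2e|$. Its base scheme agrees with the union of the lines away from $e$, and it meets $e$ in the reduced scheme $L_x$. So it is the disjoint union of the strict transforms of the lines. Blowing these up, with exceptional divisor $f$, we get a resolution $\nu:\widehat\B\to W$ such that
\[
\nu^*\O(1)=H-2e-f,\qquad K_{\widehat\B}=-2H+4e+3f .
\]
Thus $K_{\widehat\B}+\nu^*\O(2)\sim f$ is effective. As $\nu_*\omega_{\widehat\B}\subseteq\omega_W=\O_W(\deg W-7)$, we obtain $\deg W\geq5$.
\end{proof}

\subsection{Two classical maps}

For a skew-symmetric $5\times5$ matrix $A$, let $\Pf(A)$ be the vector of its signed $4\times4$ Pfaffians, so that $A\Pf(A)=0$. For a skew-symmetric matrix $A$ of even order, let $A^*$ be its Pfaffian adjoint, so that $A^*A=\pf(A)I$. We shall use the following \citep[see][Section~4]{ESB}.

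\begin{fact}\label{fact:classical}
The map $\PP^9\dashrightarrow\PP^4$, $A\mapsto\Pf(A)$, is given by the quadrics through $\GG(1,4)$, all of which have rank six. The map $\PP^{15}\dashrightarrow\PP^9$, $(x_0,A,w)\mapsto(\Pf(A)-x_0w,\,Aw)$, is given by the quadrics through the spinor tenfold. For both maps, the closure of every fibre is a linear space.
\end{fact}

\section{Transformations coming from Fano fivefolds and sixfolds}\label{sec:examples}

This section is devoted to the following existence result.

\begin{thm}\label{thm:examples}
There exist special birational transformations
\begin{enumerate}[(I)]
\item $\varphi_1$, of type $(2,5)$, from $\PP^{12}$ into a factorial complete intersection of two quadrics in $\PP^{14}$, whose base locus is a fivefold of degree $29$ with $-K_\B=2H$;
\item $\varphi_2$, of type $(2,5)$, from $\PP^{12}$ into a factorial cubic hypersurface in $\PP^{13}$, whose base locus is a fivefold of degree $30$ with $-K_\B=2H$;
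\item $\varphi_3$, of type $(2,3)$, from $\PP^{14}$ into a factorial complete intersection of five quadrics in $\PP^{19}$, whose base locus is a sixfold of degree $34$ with $-K_\B=3H$.
\end{enumerate}
\end{thm}

We first define three quadratic maps $\psi_i$, with base schemes $Y_i$ and images $Z_i$. The transformation $\varphi_i$ will be the restriction of $\psi_i$ given by Proposition~\ref{prop:restrict}.

\subsection{Construction of the maps}

\subsubsection{A skew-symmetric matrix and two vectors}

Let $\PP^{19}$ be the space of triples $(A,v_1,v_2)$, where $A$ is a skew-symmetric $5\times5$ matrix and $v_1,v_2\in\CC^5$. We put
\[
\psi_1:\PP^{19}\dashrightarrow\PP^{14},\qquad (A,v_1,v_2)\mapsto(u,w_1,w_2)=(\Pf(A),\,Av_1,\,Av_2).
\]

\subsubsection{Seven points on a curve of genus one}

Let $(a_{ij})$ be a skew-symmetric matrix of order $s$ and put $c_{ijk}=a_{ij}+a_{jk}+a_{ki}$. The $c_{ijk}$ span a space of dimension $\binom{s-1}{2}$, which we regard as the space of linear forms on a projective space. Let $\mathcal M_s$ be the closure of the set of points given by $a_{ij}=\zeta(z_i-z_j)$, where $\zeta$ is the Weierstrass zeta function of a variable lattice and $z_1,\ldots,z_s$ are distinct modulo that lattice.

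The coordinates of \citet[Proposition~1.1.5 and Corollary~1.1.6]{LP} are $\binom{s-1}{2}$ independent linear combinations of the differences $h_{1i}(z_j)-h_{1i}(z_k)=c_{1ij}-c_{1ik}$, where $h_{1i}(z)=\zeta(z-z_1)-\zeta(z-z_i)$. So for $s\geq5$ the variety $\mathcal M_s$ is their projective model of Smyth's space $\overline M_{1,s}(s-1)$. We quote the following from \citet[Proposition~1.1.5, Corollary~1.1.7, and Sections~1.5--1.7]{LP}.

\begin{fact}\label{fact:LP}
The variety $\mathcal M_6\subset\PP^9$ is the Grassmannian $\GG(1,4)$. The ideal of $\mathcal M_7\subset\PP^{14}$ is generated by quadrics, and its coordinate ring is a Gorenstein domain with Hilbert series
\[
(1+3t+t^2)(1+4t+t^2)/(1-t)^8 .
\]
The singular locus of $\mathcal M_7$ is finite.
\end{fact}

The last assertion reflects the fact that elliptic $m$-fold points are unobstructed for $m\leq5$, while curves with an elliptic $6$-fold point occur in codimension seven \citep[see also][]{Smyth}. From the Hilbert series, $\mathcal M_7$ is a sevenfold of degree $30$, it lies on exactly $14$ independent quadrics, and its dualizing sheaf is $\O(-4)$.

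For six distinct indices define
\[
[ii'|jj'|kk']=c_{ijk}^2-c_{i'jk}^2-c_{ij'k}^2-c_{ijk'}^2+c_{ij'k'}^2+c_{i'jk'}^2+c_{i'j'k}^2-c_{i'j'k'}^2 .
\]
These quadrics vanish on $\mathcal M_7$, by the Frobenius--Stickelberger identity
\[
c_{ijk}^2=\wp(z_i-z_j)+\wp(z_j-z_k)+\wp(z_k-z_i).
\]
They are the images of the products $(u_i-u_{i'})(u_j-u_{j'})(u_k-u_{k'})$ under the $\mathfrak S_7$-equivariant linear map $u_iu_ju_k\mapsto c_{ijk}^2$. Those products span the irreducible Specht module $S^{(4,3)}$, of dimension $14$. Moreover $[ii'|jj'|kk']\neq0$, since it contains the term $2a_{ij}a_{jk}$. Hence our quadrics span a space $V\simeq S^{(4,3)}$, and they generate the ideal of $\mathcal M_7$. We let $\psi_2:\PP^{14}\dashrightarrow\PP^{13}$ be the map given by $V$, so that $Y_2=\mathcal M_7$.

\subsubsection{The Cox ring of a quartic del Pezzo surface}

Fix distinct $t_1,\ldots,t_5\in\CC$. Take coordinates $x_0$, $x_{ij}=x_{ji}$, $v_i$ on $\PP^{15}$, where $1\leq i,j\leq5$ and $i\neq j$. For each $m$ we define two spaces of quadrics, both of dimension two:
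\begin{itemize}
\item $\mathcal P_m$ is spanned by the differences of the three expressions $x_{ij}x_{kl}-(t_it_j+t_kt_l)x_0v_m$ with $\{i,j,k,l,m\}=\{1,\ldots,5\}$;
\item $\mathcal R_m$ consists of the forms $\sum_{j\neq m}\mu_jx_{mj}v_j$ with $\sum\mu_j=\sum t_j\mu_j=0$.
\end{itemize}
We let $\psi_3:\PP^{15}\dashrightarrow\PP^{19}$ be the map given by the direct sum of these ten spaces.

All these quadrics vanish under the substitution
\[
v_i=1,\qquad x_{ij}=(\alpha-t_i)(\beta-t_j)+(\alpha-t_j)(\beta-t_i),\qquad x_0=-(\alpha-\beta)^2 .
\]
In the plane $\mathrm{Sym}^2\PP^1$, the last two expressions define the ten lines and the conic through the five points $\alpha=\beta=t_i$. So our quadrics are the twenty quadratic relations in the Cox ring of the blow-up of these points, two for each pencil of conics. The following is therefore known \citep[see][]{STV,BP,Popov,HK}.

\begin{fact}\label{fact:cox}
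The twenty quadrics generate the prime ideal of a sevenfold $Y_3$. Its coordinate ring is Gorenstein, and $\omega_{Y_3}=\O(-4)$. Each of its sixteen standard affine charts is isomorphic to the affine cone over $\GG(1,4)$.
\end{fact}

In particular, $Y_3$ has sixteen singular points, each of embedding dimension $10$. Its $h$-vector is symmetric of length five and begins with $1,\,8,\,36-20$. Hence it is $(1,8,16,8,1)$, and $\deg Y_3=34$.

\subsection{Proof of Theorem \ref{thm:examples}}

\subsubsection{Case (I)}\label{sss:one}

The image of $\psi_1$ satisfies $u\cdot w_1=u\cdot w_2=0$. The Jacobian of these two equations drops rank only where $u=0$ and $w_1\wedge w_2=0$, a locus of dimension five. So they define a normal, hence irreducible, complete intersection of dimension $12$.

Take a point of it with $u\neq0$. After a change of basis, $u=e_5$ and $w_i=(w_i',0)$. A triple $(A,v_1,v_2)$ maps to this point exactly when
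\[
A=\begin{pmatrix}A'&0\\0&0\end{pmatrix},\qquad \pf(A')\neq0,\qquad A'v_i'=\pf(A')\,w_i',
\]
where $v_i'$ consists of the first four coordinates of $v_i$. The last condition reads $v_i'=(A')^*w_i'$, which is linear because $A'$ has order four. The fibre is thus the complement of the reduced quadric $\pf(A')=0$ in a $\PP^7$. Hence $\psi_1$ has linear fibres, $\Sec Y_1=\PP^{19}$, and $Z_1$ is the above complete intersection.

Let $\mathcal Q$ be the rank three quotient bundle on $\GG(1,4)$. The open subscheme $\{A\neq0\}$ of $Y_1$ is the total space of $\mathcal Q^\vee(1)^{\oplus2}$. It is smooth of dimension $12$, with canonical bundle $\O(-9)$. Its closure contains $\{A=0\}\simeq\PP^9$, because any two vectors are killed by some $A$ of rank two. So $Y_1$ is irreducible.

At a point with $A=0$ and $v_1\wedge v_2\neq0$, the equations $Av_i=0$ have seven independent differentials, so $Y_1$ is smooth there. Thus $\dim\Sing Y_1\leq5<7$, and Proposition~\ref{prop:restrict} applies with $r=5$. From $\omega_{Z_1}=\O(-11)$ we get $d=5$.

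By adjunction $-K_\B=2H$, since $\{A=0\}$ has codimension three in $Y_1$. Finally, the degree of $Y_1$ is the top Segre class of $\O(-1)\oplus(\mathcal Q^\vee)^{\oplus2}$, namely
\[
\int_{\GG(1,4)}\frac{(1+\sigma_1+\sigma_{1,1})^2}{1-\sigma_1}
=4\sigma_1^6+4\sigma_1^4\sigma_{1,1}+\sigma_1^2\sigma_{1,1}^2=20+8+1=29 .
\]

\subsubsection{Case (II)}

\paragraph{The fibres.}
Let $V_m\subset V$ be spanned by the quadrics $[ii'|jj'|kk']$ that omit the index $m$. It is a copy of $S^{(3,3)}$, of dimension five, so it is the space of quadrics through the corresponding $\mathcal M_6=\GG(1,4)$. Fix a general point $p$. By Fact~\ref{fact:classical}, the closure of the fibre through $p$ of the map given by $V_m$ is a linear space $\Pi_m$. The fibre of $\psi_2$ through $p$ lies in $\Pi=\bigcap_m\Pi_m$.

Conversely, let $p'\in\Pi$. There are scalars $\lambda_m$ with $Q(p')=\lambda_mQ(p)$ for all $Q\in V_m$. Consider the vectors of quadrics
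\[
b_1=\begin{pmatrix}[23|45|67]\\ [23|46|57]\end{pmatrix},\qquad
b_2=\begin{pmatrix}[31|45|67]\\ [31|46|57]\end{pmatrix},\qquad
b_3=\begin{pmatrix}[12|45|67]\\ [12|46|57]\end{pmatrix}.
\]
The entries of $b_m$ lie in $V_m$, and $b_1+b_2+b_3=0$. Evaluating at $p$ and at $p'$ gives
\[
(\lambda_1-\lambda_3)\,b_1(p)+(\lambda_2-\lambda_3)\,b_2(p)=0 .
\]
The four entries of $b_1,b_2$ are pairwise non-proportional, and they are irreducible since they have rank six. By unique factorization $\det(b_1,b_2)\neq0$, so $\lambda_1=\lambda_2=\lambda_3$. By symmetry all the $\lambda_m$ are equal. Hence $\Pi$ is the closure of the fibre, and $\psi_2$ has linear fibres.

These fibres have positive dimension, because $14>13$. The common singular points of the quadrics in $V$ form a proper $\mathfrak S_7$-invariant subspace of $\PP^{14}$. It is empty, since the underlying representation is the exterior square of the standard one, which is irreducible. So Lemma~\ref{lem:fill} and Proposition~\ref{prop:restrict} apply, with $r=5$ and $n=12$. Thus $Z_2\subset\PP^{13}$ is a hypersurface of some degree $\Delta\geq2$. The fivefold $\B$ has degree $30$ and $-K_\B=2H$, and Lemma~\ref{lem:five} gives $d\geq5$.

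\paragraph{The image.}
Suppose that $\Delta=2$. The equation of $Z_2$ is semi-invariant under $\mathfrak S_7$. It is in fact invariant, because the partition $(4,3)$ is not self-conjugate. By Schur's lemma it is then a multiple of a definite real form. This is absurd, since $\psi_2$ is defined over $\mathbb R$. Hence $\Delta\geq3$.

Let $C\subset P$ be the preimage of a general plane section of $Z_2$. It is a smooth irreducible curve disjoint from $E'$, and adjunction gives $K_C=(5-d)H'|_C$. Since $(5-d)\Delta\geq-2$, we get $d=5$, and $C$ has genus one.

The curve $C$ is obtained from $P$ by cutting with eleven general members of $|H'|$. By Kawamata--Viehweg vanishing, all the intermediate sections of dimension at least two have $H^1(\O)=0$. Therefore
\[
h^0(P,H')=11+h^0(C,H'|_C)=11+\Delta .
\]
On the other hand $h^0(P,H')=h^0(\mathcal I_\B(2))=14$, because $Y_2$ is arithmetically Cohen--Macaulay. Hence $\Delta=3$. A plane cubic of geometric genus one is smooth, so the hypersurface $Z_2$ is regular in codimension one, and hence normal. We conclude by Proposition~\ref{prop:restrict}(iv).

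\subsubsection{Case (III)}

\paragraph{Spinor subsystems.}
Let $\tau=(\tau_{ij})$ be a skew-symmetric $5\times5$ matrix of rank two, and put $A=(\tau_{ij}x_{ij})$. Let $\kappa_m$ be obtained from $\Pf(A)_m$ by replacing each monomial $x_{ij}x_{kl}$ with $t_it_j+t_kt_l$. The three numbers so substituted are distinct, so $\kappa_m$ does not vanish identically in $\tau$. With $w=(\kappa_mv_m)_m$, define
\[
P_m(\tau)=\Pf(A)_m-x_0w_m,\qquad R_m(\tau)=(Aw)_m=\sum_{j\neq m}\tau_{mj}\kappa_j\,x_{mj}v_j .
\]
The Pl\"ucker relations for $\tau$ show that $P_m(\tau)\in\mathcal P_m$. The identity $A(\Pf(A)-x_0w)=-x_0Aw$ shows that $R_m(\tau)$ vanishes on $Y_3$, so $R_m(\tau)\in\mathcal R_m$. Since $A$ is skew-symmetric and $A\Pf(A)=0$, we have
\begin{equation}\label{eq:rel}
\textstyle\sum_mP_m(\tau)\,R_m(\tau)=0 .
\end{equation}

We now study the dependence on $\tau$. The $\tau_{ij}$ generate the Cox ring of the quintic del Pezzo surface $S_5=\overline M_{0,5}$ \citep[Proposition~4.1]{BP}. Give $\tau_{ij}$ the multidegree $e_i+e_j$. Then $-K_{S_5}$ has multidegree $(2,\ldots,2)$, and the five pencils of conics $|F_m|$ have multidegrees $(1,\ldots,1)-e_m$.

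The coefficients of $P_m(\tau)$ span $H^0(F_m)$. The coefficients $\tau_{mj}\kappa_j$ of $R_m(\tau)$ are sections of $-K_{S_5}-F_m$. They are not all proportional, for otherwise a form of degree two in the index $m$ would be divisible by all four $\tau_{mj}$. So they span a pencil. This pencil passes through the point $\tau^0=(t_i-t_j)$ of $M_{0,5}$. Indeed, if $s_1,s_2,s_3$ are the three numbers $t_it_j+t_kt_l$ entering $\kappa_m$, then
\[
\pm\kappa_m(\tau^0)=s_1(s_2-s_3)+s_2(s_3-s_1)+s_3(s_1-s_2)=0 .
\]
Let $S$ be the quartic del Pezzo surface obtained by blowing up $\tau^0$. We have shown that $\tau\mapsto[P_m(\tau)]$ and $\tau\mapsto[R_m(\tau)]$ are the conic bundles $|F_m|$ and $|-K_S-F_m|$ of $S$. In particular, the quadrics $P_m(\tau)$ and $R_m(\tau)$ span $\mathcal P_m$ and $\mathcal R_m$.

\paragraph{The fibres.}
Fix a general $p\in\PP^{15}$. For general $\tau$, the ten quadrics $P_m(\tau),R_m(\tau)$ give the spinor map of Fact~\ref{fact:classical}, up to a rescaling of the coordinates. Let $\Pi_\tau$ be the closure of its fibre through $p$. The fibre of $\psi_3$ through $p$ lies in the linear space $\Pi=\bigcap_\tau\Pi_\tau$, the intersection being taken over general $\tau$.

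If $p'\in\Pi$, the values of the ten quadrics at $p'$ are $\lambda(\tau)$ times their values at $p$, for some scalar $\lambda(\tau)$. The rational function $\lambda$ on $S$ is constant on the members of both $|F_1|$ and $|F_2|$, so it is constant. Hence $\Pi$ is the closure of the fibre, and $\psi_3$ has linear fibres.

\paragraph{The image.}
Let $U\subset\bigoplus_m\mathcal P_m\otimes\mathcal R_m$ be the span of the tensors $\rho_\tau=\sum_mP_m(\tau)\otimes R_m(\tau)$. By \eqref{eq:rel}, $U$ is a space of quadrics on $\PP^{19}$ vanishing on $Z_3$.

Recall that $S\subset\PP^4$ lies on five quadric cones with distinct vertices $o_1,\ldots,o_5$, and that the projection from $o_m$ is the map $S\to\PP^1\times\PP^1\subset\PP^3$ given by a pair of complementary pencils of conics \citep[Section~8.6]{Dolgachev}. It follows that $\tau\mapsto[\rho_\tau]$ is the anticanonical embedding of $S$. So $\dim U=5$, and the projection $U\to\mathcal P_m\otimes\mathcal R_m$ is surjective with kernel $o_m$.

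The rank of a quadric $\rho\in\PP(U)$ is twice the sum of the ranks of its five components. It equals $20$ outside a threefold in $\PP(U)$. It is at least $10$ if $\rho$ is not one of the $o_m$, and at least $8$ otherwise. The union of the singular loci of all these quadrics thus has dimension at most $\max(3+9,\,11)=12$. Therefore $U$ defines a complete intersection of dimension $14$ which is regular in codimension one, hence normal and irreducible.

In particular $\dim Z_3\leq14$. By Fact~\ref{fact:cox}, Lemma~\ref{lem:fill} and Proposition~\ref{prop:restrict} apply, with $r=6$ and $n=14$. So $Z_3$ is the complete intersection defined by $U$, and $\omega_{Z_3}=\O(-10)$ gives $d=3$. The base locus is a hyperplane section of $Y_3$, so it has degree $34$ and $-K_\B=3H$. This completes the proof of Theorem~\ref{thm:examples}. \qed

\section{All the quadro-quadric transformations into complete intersections}\label{sec:class}

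For $k=1,2,4,8$, let $\omega_k$ be the Cremona transformation of $\PP^{3k+2}$ given by the quadrics through the Severi variety of dimension $2k$. For $k=3,4,6$, define a transformation $\eta_k$ of $\PP^{3k+2}$ as follows:
\begin{itemize}
\item for $k=3,4$, put $\eta_k(A,V)=(\mathrm{adj}\,A,\,AV)$, where $A$ is a $3\times3$ matrix and $V$ is a $3\times(k-2)$ matrix;
\item put $\eta_6(A,v)=(A^*,\,Av)$, where $A$ is a skew-symmetric $6\times6$ matrix and $v\in\CC^6$.
\end{itemize}
The square of each of these seven maps is a projective transformation. The base locus of $\eta_6$ is the sextonionic plane of \citet{LM}. Transformations with the invariants of $\eta_3$ and $\eta_6$ appear in \citet[Section~4]{St16}.

\begin{thm}\label{thm:class}
Let $\varphi:\PP^n\dashrightarrow Z\subseteq\PP^{n+a}$ be a special birational transformation of type $(2,2)$ into a factorial complete intersection. Then $Z$ is an intersection of $a$ quadrics. Up to projective transformations, $\varphi$ is the restriction to a linear subspace of codimension $a$ of one of the following:
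\begin{enumerate}[(a)]
\item $\omega_k$, with $k\in\{1,2,4,8\}$ and $0\leq a\leq k$;
\item $\eta_k$, with $k\in\{3,4,6\}$ and $a=k$.
\end{enumerate}
In all cases $n=3k+2-a$ and $\dim\B=2k-a$. Conversely, in each of these $22$ cases, the restriction to a general subspace of codimension $a$ is special of type $(2,2)$, and its image is a factorial complete intersection of $a$ quadrics.
\end{thm}

\subsection{Extension to a Cremona transformation}

Let $\varphi$ be as in the theorem. Let $q=(q_0,\ldots,q_{n+a})$ and $g=(g_0,\ldots,g_n)$ be quadrics defining $\varphi$ and $\varphi^{-1}$. The scheme-theoretic preimage in $P$ of the base scheme of $\varphi^{-1}$ is a prime divisor $E'\sim2H'-H=3H-2E$; see \citet[Proposition~2.1]{ESB} and \citet[Section~1]{St20}. Consequently $g(q(x))=S(x)\,x$, where $S$ is the irreducible cubic defining $\pi(E')$. Put $\B'=\pi'(E')$, with its reduced structure.

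\begin{lem}\label{lem:extend}
The variety $Z$ is an intersection of $a$ quadrics, and $q$ is the restriction to $\PP^n$ of the vector of forms defining a Cremona transformation of $\PP^{n+a}$ of type $(2,2)$.
\end{lem}

\begin{proof}
We have $\pi'_*\O_P(-E')=\mathcal I_{\B',Z}$ and $H'-E'\sim E-H$. Moreover $H^i(P,E-H)=H^i(\PP^n,\O(-1))=0$ for all $i$. By the Leray sequence, $H^0(\mathcal I_{\B',Z}(1))=H^1(\mathcal I_{\B',Z}(1))=0$. Thus $\B'$ is nondegenerate and linearly normal. Also $H^0(\mathcal I_{\B',Z}(2))=H^0(P,H)$ is spanned by the $g_j$.

Let $F_1,\ldots,F_a$ be the equations of $Z$, of degrees $e_i\geq2$, and let $F_1,\ldots,F_b$ be the quadratic ones. As $Z$ is projectively normal, there are a cubic form $D$, nonzero on $Z$, and vectors $L_i$ of forms of degree $4-e_i$, such that
\begin{equation}\label{eq:identity}
q(g(y))-D(y)\,y=\sum_{i=1}^aF_i(y)\,L_i(y).
\end{equation}
Let $z$ be a general point of the cone over $\B'$. Then $g(z)=0$ and $D(z)=0$. Differentiating \eqref{eq:identity} at $z$ gives
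\[
-z\otimes dD_z=\sum_i L_i(z)\otimes(dF_i)_z .
\]
Since $Z$ is smooth at $z$, the differentials $(dF_i)_z$ are independent. Hence every $L_i(z)$ is proportional to $z$.

So on $\B'$ we have $L_i=\lambda_iy$ with $\lambda_i\in H^0(\O_{\B'}(3-e_i))$. As $3-e_i\leq1$, each $\lambda_i$ is the restriction of a form. Replacing $L_i$ with $L_i-\lambda_iy$, and $D$ with $D+\sum\lambda_iF_i$, we may assume that all the $L_i$ vanish on $\B'$. Then $L_i=0$ for $i>b$. For $i\leq b$, the entries of $L_i$ are linear combinations of the entries of
\[
G=(g_0,\ldots,g_n,F_1,\ldots,F_b).
\]
Now \eqref{eq:identity} reads $\tilde q(G(y))=D(y)\,y$, where $\tilde q(x,u)$ is a vector of quadrics with $\tilde q(x,0)=q(x)$. Thus $G:\PP^{n+a}\dashrightarrow\PP^{n+b}$ is birational onto its image. This forces $b=a$, and $\tilde q$ and $G$ are mutually inverse Cremona transformations. They are not projective transformations, because the entries of $q$ have no common factor.
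\end{proof}

Comparing \eqref{eq:K} with $\omega_Z=\O_Z(a-n-1)$, and using that $E'$ has positive discrepancy, we obtain
\begin{equation}\label{eq:num}
3r=2n-4-a,\qquad 2r+2\geq n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:class}}

\subsubsection{Hermitian matrices}

Let $\omega$ be any Cremona transformation of $\PP^{n+a}$ of type $(2,2)$ that restricts to $\varphi$. By \citet[Theorem~3.4]{PR}, up to projective transformations, $\omega$ is the adjoint map $x\mapsto x^\#$ of a Jordan algebra $J$ of rank three. We have $x^{\#\#}=\mathrm N(x)x$, so the norm $\mathrm N$ restricts on $\PP^n$ to a nonzero multiple of $S$. Hence $\mathrm N$ is irreducible.

A general element of $J$ therefore has three distinct eigenvalues, and $1=e_1+e_2+e_3$ with orthogonal idempotents $e_i$. In the Peirce decomposition $J_{ii}=\CC e_i$, since the rank is three. For $u\in J_{ij}$ we then have $u^2=\nu_{ij}(u)(e_i+e_j)$, where $\nu_{ij}$ is a quadratic form. If $\nu_{12}=\nu_{13}=0$, the coefficient of $e_1$ would be an algebra homomorphism $J\to\CC$, hence a linear factor of $\mathrm N$. So at most one $\nu_{ij}$ vanishes, and the idempotents are strongly connected.

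By the coordinatization theorem \citep[Chapter~III]{Jacobson}, $J$ is the algebra of hermitian $3\times3$ matrices over a unital alternative algebra $C$ with involution, whose symmetric elements are the scalars. Writing $x=\sum\xi_ie_i+\sum x_i[jl]$, where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$, we have
\begin{equation}\label{eq:adj}
x^\#=\sum(\xi_j\xi_l-x_i\bar x_i)\,e_i+\sum(\overline{x_jx_l}-\xi_ix_i)[jl].
\end{equation}
Put $k=\dim C$. Then $n+a=3k+2$, and \eqref{eq:num} gives
\[
r=2k-a,\qquad a\leq k .
\]
Thus $\B$ is smooth of codimension $k+2$ in $\PP^n$. In particular, $\PP^n$ is disjoint from the projectivization of the cone
\[
\Sigma=\{x\in J:\ x^\#=0,\ \rk(d\#)_x\leq k+1\},
\]
and so $\dim\Sigma\leq a$.

\subsubsection{The radical}

Let $\rad$ be the kernel of the bilinear form attached to $z\mapsto z\bar z$. It is an ideal of $C$, and for $m\in\rad$ and $z\in C$ we have $\bar m=-m$, $m^2=0$ and $zm=m\bar z$. By the theorems of Wedderburn and Hurwitz \citep[Chapter~III]{Schafer}, $C=C_0\oplus\rad$, where $C_0$ is a composition subalgebra of dimension $k_0\in\{1,2,4,8\}$. If $\rad=0$, then $\omega=\omega_k$ and we are in case (a). Assume now that $\mu=\dim\rad>0$.

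Let $0\neq m\in\rad$. By \eqref{eq:adj}, the element $m[23]$ has zero adjoint, and the differential of $\#$ at it has rank $1+2\dim mC$. This is at most $k+1$, because $m(mz)=0$ for all $z$. Hence $\rad[23]\subseteq\Sigma$.

The cone $\Sigma$ is stable under the quadratic operators $U_w$ with $w$ invertible, since $(U_wx)^\#=U_{w^\#}x^\#$. The derivative of $U_w$ at $w=1$ is twice the Jordan multiplication. So the image of the differential of $(w,m')\mapsto U_w(m'[23])$ at $(1,m)$ contains $\rad[23]\oplus(Cm)[13]\oplus(mC)[21]$. It follows that
\begin{equation}\label{eq:bound}
\mu+2\dim mC\ \leq\ \dim\Sigma\ \leq\ a\ \leq\ k=k_0+\mu .
\end{equation}

Next, the associators $(z_1,m,z_2)$ and $(m,z_1,z_2)$ have sum zero. Using $zm=m\bar z$, this becomes $m(z_1z_2)=(mz_2)z_1$. So right multiplication defines a unital homomorphism $C\to\mathrm{End}(\rad)$. We distinguish the possible values of $k_0$.
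\begin{itemize}
\item $k_0=1$ is excluded by \eqref{eq:bound}.
\item $k_0=8$ is excluded because the octonions are simple and not associative.
\item If $k_0=4$, then $\rad$ is a sum of standard modules of $C_0=M_2(\CC)$. Two summands would give some $m$ with $\dim mC\geq4$, against \eqref{eq:bound}. So $\mu=2$ and $a=k=6$.
\item If $k_0=2$, then \eqref{eq:bound} gives $a=k$, and $mC=\CC m$ for every $m$. So $C$ acts on $\rad$ by scalars.
\end{itemize}
In the last two cases the image of $C$ in $\mathrm{End}(\rad)$ is simple. The nil ideal $\rad$ therefore maps to zero, that is, $\rad^2=0$. Hence $C$ is determined by $(k_0,\mu)$ up to isomorphism.

Suppose that $k_0=2$. Then $C$ consists of the triples $(\alpha,\beta,m)\in\CC\oplus\CC\oplus\CC^\mu$, with product $(\alpha\alpha',\beta\beta',\alpha m'+\beta'm)$ and involution $(\beta,\alpha,-m)$. Write $x_i=(\alpha_i,\beta_i,m_i)$ and put
\[
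A=\begin{pmatrix}\xi_1&\beta_3&\alpha_2\\ \alpha_3&\xi_2&\beta_1\\ \beta_2&\alpha_1&\xi_3\end{pmatrix},\qquad
V=\begin{pmatrix}m_1\\m_2\\m_3\end{pmatrix}.
\]
Up to sign and order, the coordinates of \eqref{eq:adj} are those of $(\mathrm{adj}\,A,\,AV)$. For $\mu=1,2$ we get $\eta_3,\eta_4$.

Assume that $\mu\geq3$. The linear space $\{A=0\}$ has dimension $3\mu-1\geq a=\mu+2$, so it meets $\PP^n$, necessarily inside $\B$. It does not contain $\B$, which is not linear because $H-E\sim E'-H'$ is not effective. At the points of $\B$ where $A\neq0$ we have $\rk V\leq2$, and so this holds on all of $\B$. At a point $(0,V)\in\B$, the differential of $\#$ then has rank $3\rk V\leq6<k+2$, a contradiction.

The only case left is $(k_0,\mu)=(4,2)$, so there is at most one $\omega$ with $k=6$. We show next that $\eta_6$ has special restrictions, and hence this $\omega$ is $\eta_6$.

\subsubsection{The converse}

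Let $\omega$ be one of the seven maps and let $Y$ be its base scheme. For $\omega_k$, the scheme $Y$ is smooth and irreducible of dimension $2k$. For $\eta_k$, the open subscheme $\{A\neq0\}$ of $Y$ is a vector bundle over $\PP^2\times\PP^2$ or $\GG(1,5)$, of total dimension $2k$, and it is dense. For $k=3$ and $k=6$, its complement is a $\PP^{k-1}$. For $k=4$, the scheme $Y$ is also smooth where $A=0$ and $\rk V=2$, since the differential has rank six there; what remains is $\PP^2\times\PP^1$. So $\dim\Sing Y<k$ in all three cases.

Hence a general $\PP^n$ of the stated codimension $a$ cuts $Y$ in a smooth irreducible $\B$. Let $Y'\simeq Y$ be the base scheme of $\omega^{-1}$. The equations of $\PP^n$ pull back under $\omega^{-1}$ to $a$ general quadrics through $Y'$. By Bertini's theorem, their intersection $Z$ is smooth and irreducible away from $Y'$. Since $\dim Y'=2k\leq n-2$, it is a normal complete intersection, and it is the image of $\PP^n$. It is smooth at the general point of $Y'$, because $Y'$ is generically smooth of codimension $k+2\geq a$.

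The inverse map is given on $Z$ by quadrics with base locus $Y'$. So $\pi'$ is an isomorphism over $Z\setminus Y'$, and $\pi'^{-1}(Y')$ is an effective divisor of class $2H'-H$, all of whose components are contracted. There is at most one such component, and the class is primitive, so this divisor is prime. Thus $\Cl Z=\Pic P/\langle2H'-H\rangle$ is generated by $\O_Z(1)$, and $Z$ is factorial. \qed

\subsection{Consequences and remaining problems}

In \citet[Subsection~4.3]{St16} there is a list of numerical possibilities $(r,n)$ for type $(2,2)$ with $2\leq a\leq5$. Theorem~\ref{thm:class} decides all of them. The case $(5,12)$ with $a=5$ and the cases $(12-a,20-a)$ do not occur. In the cases $(16-a,26-a)$, the base locus is a linear section of the $E_6$-variety. The case $(4,10)$ with $a=4$ occurs in two ways, from $\omega_4$ and from $\eta_4$.

Table~\ref{table} collects the transformations of this paper. The degrees for the maps $\eta_k$ are Segre classes, computed as in \ref{sss:one}.

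\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccll}
\hline
$d$ & $n$ & $\dim\B$ & $\deg\B$ & $Z$ & Restriction of\\
\hline\hline
$2$ & $3k+2-a$ & $2k-a$ & $4,6,14,78$ & $a\leq k$ quadrics & $\omega_k$, $k=1,2,4,8$\\
$2$ & $8$ & $3$ & $9$ & $3$ quadrics & $\eta_3$\\
$2$ & $10$ & $4$ & $13$ & $4$ quadrics & $\eta_4$\\
$2$ & $14$ & $6$ & $33$ & $6$ quadrics & $\eta_6$\\
\hline
$3$ & $14$ & $6$ & $34$ & $5$ quadrics & $\psi_3$\\
$5$ & $12$ & $5$ & $29$ & $2$ quadrics & $\psi_1$\\
$5$ & $12$ & $5$ & $30$ & cubic hypersurface & $\psi_2$\\
\hline
\end{tabular}
\caption{Special transformations of type $(2,d)$ into factorial complete intersections. The list is complete for $d=2$.}
\label{table}
\end{table}

For $d\geq3$, Theorem~\ref{thm:examples} shows that any bound on $\dim\B$ for transformations into factorial complete intersections must be at least six. We have not been able to prove that six is the maximum, nor that $d\leq5$ always holds.

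\end{document}
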